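# One commutator per crossing: a short proof of Śniady's random matrix theorem for $q$-Gaussian variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Śniady proved that suitable weighted sums of GUE matrices, each acting on some of the legs of a tensor power, converge to $q$-Gaussian variables. We give a one-page proof of his theorem in full generality. The Gaussian matrix has the same covariance as a random tensor product of unitaries. Each term of Wick's formula is therefore the expected trace of a word in unitaries, and with high probability this word cancels down to one commutator per crossing. The same substitution gives a sharp variance bound.

## 1. Introduction

### The theorem

Fix an integer $d\ge2$ and a real symmetric positive semidefinite kernel $(\Gamma_{\mu\nu})$ on an arbitrary index set. We call the factors of $(\mathbb C^d)^{\otimes N}$ *legs* and label them by $[N]=\{1,\dots,N\}$. In every dimension, $\operatorname{tr}$ is the normalised trace.

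For $A\subseteq[N]$, let $(R^{A,\mu})_\mu$ be Hermitian matrices on $(\mathbb C^d)^{\otimes A}$ whose entries are centred and jointly Gaussian, with the GUE covariance

$$
\mathbb E\big[R^{A,\mu}_{ab}\,R^{A,\nu}_{b'a'}\big]=\Gamma_{\mu\nu}\,d^{-|A|}\,\delta_{aa'}\delta_{bb'}. \tag{1}
$$

The families belonging to different sets $A$ are independent. Given real weights $\sigma_A=\sigma_A^{(N)}$, Śniady's matrices are

$$
S^\mu=\sum_{A\subseteq[N]}\sigma_A\,R^{A,\mu}\otimes 1_{[N]\setminus A},
$$

where $R^{A,\mu}$ acts on the legs in $A$. His hypotheses are as follows, with all limits taken as $N\to\infty$.

* **(H1)** $\sum_A\sigma_A^2=1$. We may then let $A_1,A_2,\dots$ be independent random subsets of $[N]$ with $\mathbb P(A_j=A)=\sigma_A^2$.
* **(H2)** $\mathbb P(A_1\cap A_2\cap A_3\neq\emptyset)\to0$.
* **(H3)** There is a probability distribution $(p_\ell)_{\ell\ge0}$ such that, for every $k$ and all integers $n_{ij}\ge0$,
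$$\mathbb P\big(|A_i\cap A_j|=n_{ij}\text{ for all }1\le i<j\le k\big)\to\prod_{i<j}p_{n_{ij}}.$$
* **(H4)** $\mathbb E\,d^{-2|A_1\setminus(A_2\cup\dots\cup A_n)|}\to0$ for every $n$.

Put $q=\sum_\ell p_\ell\,d^{-2\ell}$.

Let $P_2(n)$ be the set of pairings of $[n]$, which is empty for odd $n$. Two pairs $\{s<t\}$ and $\{s'<t'\}$ with $s<s'$ *cross* if $s<s'<t<t'$. For $\pi\in P_2(n)$, let $\operatorname{cr}(\pi)$ be the number of crossings and let $\Gamma_\pi=\prod_{\{s,t\}\in\pi}\Gamma_{\mu_s\mu_t}$.

**Theorem 1** (Śniady [1, Theorem 1]). *Assume (H1)–(H3). For every $n$ and all $\mu_1,\dots,\mu_n$,*

$$
\lim_{N\to\infty}\mathbb E\operatorname{tr}(S^{\mu_1}\cdots S^{\mu_n})=\sum_{\pi\in P_2(n)}q^{\operatorname{cr}(\pi)}\,\Gamma_\pi .
$$

The right side is the mixed moment $\tau(G_{\mu_1}\cdots G_{\mu_n})$ of $q$-Gaussian variables with covariance $\Gamma$ [2], and may be taken as their definition. The statement in [1] also lists (H4), although it is used there only for almost sure convergence.

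### Previous work

To my knowledge, the original proof is the only published proof of Theorem 1 in this generality. It writes each Wick term as a sum over matrix indices and factorises that sum over the legs. Each factor is then evaluated by counting the connected components of a graph [1, Lemmas 1, 5 and 6]. The variance estimate requires a second family of graphs [1, Lemmas 4 and 7].

There are $q$-Gaussian limit theorems for related models that are given from the outset as sums of Pauli strings or Majorana monomials. These include quantum spin glasses (Erdős–Schröder [3]; see also [4]) and SYK models (Feng–Tian–Wei [5], Pluma–Speicher [6], Liu–Shen [7]). The proofs use the sign rules of those operators and the overlap statistics of uniform sets of a fixed size. They do not cover arbitrary $d$ and arbitrary weights. The recent strong convergence results [8, 9] also concern different models.

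### What is new

The main contribution is the proof in Section 2. It keeps Śniady's outline of applying Wick's formula and discarding triple overlaps, but needs none of his technical lemmas. Beyond Wick's formula, its only ingredient is the identity $\mathbb E[uxu^*]=\operatorname{tr}(x)1$ for a Haar unitary $u$.

| Task | In [1] | Here |
|---|---|---|
| Evaluate a Wick term without triple overlaps | Index sums and graphs, with five figures | Cancel $uu^*=1$ and average a commutator |
| Bound an arbitrary Wick term | A bound on the number of graph components, stated without proof | A unitary $W$ has $\lvert\operatorname{tr}W\rvert\le1$ |
| Bound the variance | A second graph lemma, with proof omitted | Integrate out one unitary |

Sections 3 and 4 are not needed for Theorem 1. They recover the almost sure theorems of [1] and add the following.

* We improve the variance bound and obtain a necessary and sufficient condition for the traces to concentrate.
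* Remark 2 of [1] says that (H4) follows from the other hypotheses, and omits the proof as technical. We give a short proof for $q<1$ and a counterexample for $q=1$.
* We treat Śniady's main example directly, without the Poisson limit computation needed to verify (H3).

**Sources of ideas.** Writing Wick terms as words in independent copies is a standard device; see, for example, [10]. The agreement of second moments between GUE matrices and random Pauli strings is used in [11]. The closest precursor is the heuristic Section 2 of [1]. There, for $d=2$ and one choice of weights, the covariance is derived from random Pauli strings, with a view to Speicher's central limit theorem [12]. Śniady notes that the independence hypothesis of that theorem fails, and he does not use the heuristic in his proof. Our argument uses a covariance identity of this kind exactly, at finite $N$, so no central limit theorem is needed.

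## 2. Proof of Theorem 1

Let $u,v$ be independent Haar unitaries of size $d$. For any fixed matrix $x$ we have $\mathbb E[uxu^*]=\operatorname{tr}(x)1$, because the left side commutes with every unitary and has the same trace as $x$. Taking $x$ to be a matrix unit gives

$$
\mathbb E\big[u_{ab}\,(u^*)_{b'a'}\big]=d^{-1}\delta_{aa'}\delta_{bb'}. \tag{2}
$$

Averaging over $u$, and then applying (2) to $v$, gives

$$
\mathbb E[uvu^*v^*]=\mathbb E[\operatorname{tr}(v)\,v^*]=d^{-2}\,1. \tag{3}
$$

**Step 1: replace the Gaussian matrices by unitaries.** Take Haar unitaries $u_{j,r}$ of size $d$, independent of each other and of the random sets. Let $U_j$ be the tensor product that acts by $u_{j,r}$ on each leg $r\in A_j$ and by $1$ on the other legs. The $U_j$ are independent and identically distributed.

The product of (2) over the legs of a set $A$ is exactly (1) without the factor $\Gamma_{\mu\nu}$. Summing over $A$ with the weights $\sigma_A^2$, we get

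$$
\mathbb E[S^\mu\otimes S^\nu]=\Gamma_{\mu\nu}\,\mathbb E[U_j\otimes U_j^*]. \tag{4}
$$

Given $\pi\in P_2(n)$, number its pairs in the order of their left ends. If $\{s<t\}$ is the $j$th pair, put $V_s^\pi=U_j$ and $V_t^\pi=U_j^*$. Then

$$
\mathbb E[S^{\mu_1}\otimes\cdots\otimes S^{\mu_n}]=\sum_{\pi\in P_2(n)}\Gamma_\pi\,\mathbb E[V_1^\pi\otimes\cdots\otimes V_n^\pi]. \tag{5}
$$

Indeed, by independence each entry of the $\pi$th term factorises over the pairs of $\pi$, and by (4) each factor is the covariance of two Gaussian entries. So, entry by entry, (5) is Wick's formula $\mathbb E[g_1\cdots g_n]=\sum_\pi\prod_{\{s,t\}\in\pi}\mathbb E[g_sg_t]$ for centred jointly Gaussian variables.

Apply the linear map $x_1\otimes\cdots\otimes x_n\mapsto\operatorname{tr}(x_1\cdots x_n)$ to (5). It remains to show, for each $\pi\in P_2(2m)$, that the unitary $W_\pi=V_1^\pi\cdots V_{2m}^\pi$ satisfies $\mathbb E\operatorname{tr}W_\pi\to q^{\operatorname{cr}(\pi)}$.

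**Step 2: cancel.** Write $i\sim j$ if $i<j$ and the $i$th and $j$th pairs of $\pi$ cross. Condition on $A_1,\dots,A_m$, and suppose that no leg lies in three of these sets.

Tensor products multiply leg by leg. On a leg lying in at most one set, $W_\pi$ acts by $1$ or $uu^*=1$. On a leg $r\in A_i\cap A_j$ with $i<j$, it acts by

$$
uu^*vv^*=1,\qquad uvv^*u^*=1,\qquad\text{or}\qquad uvu^*v^*,
$$

where $u=u_{i,r}$ and $v=u_{j,r}$. The last word occurs exactly when $i\sim j$. Thus all that survives is one commutator $U_iU_jU_i^*U_j^*$ for each crossing, acting on the legs in $A_i\cap A_j$. Different legs carry independent unitaries, so (3) gives

$$
\mathbb E[\operatorname{tr}W_\pi\mid A_1,\dots,A_m]=\prod_{i\sim j}d^{-2|A_i\cap A_j|}. \tag{6}
$$

**Step 3: take the limit.** Whatever the sets are, both sides of (6) have modulus at most $1$, the left side because $W_\pi$ is unitary. Hence

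$$
\Big|\,\mathbb E\operatorname{tr}W_\pi-\mathbb E\prod_{i\sim j}d^{-2|A_i\cap A_j|}\Big|\le2\binom m3\,\mathbb P(A_1\cap A_2\cap A_3\ne\emptyset),
$$

which tends to $0$ by (H2). By (H3), the integers $|A_i\cap A_j|$ converge jointly in distribution to independent variables with law $(p_\ell)$. The product is a bounded function of them, so its expectation tends to $\prod_{i\sim j}\sum_\ell p_\ell d^{-2\ell}=q^{\operatorname{cr}(\pi)}$. ∎

## 3. Variance and almost sure convergence

Put

$$
T_N=\operatorname{tr}(S^{\mu_1}\cdots S^{\mu_n}),\qquad
\gamma=\max_{s,t}|\Gamma_{\mu_s\mu_t}|,\qquad
\varepsilon_N=\mathbb E\,d^{-2|A_1|}.
$$

**Theorem 2.** *Assume only (H1). Then*

$$
\mathbb E|T_N-\mathbb ET_N|^2\le(2n-1)!!\,\gamma^n\,\varepsilon_N ,
$$

*with equality for $n=1$.*

The corresponding bound in [1, Proposition 3] has the expectation in (H4), which is at least $\varepsilon_N$, in place of $\varepsilon_N$.

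*Proof.* We have $\overline{T_N}=\operatorname{tr}(S^{\mu_n}\cdots S^{\mu_1})$. So (5), for the indices $\mu_1,\dots,\mu_n,\mu_n,\dots,\mu_1$, gives

$$
\mathbb E|T_N|^2=\sum_{\pi\in P_2(2n)}\Gamma_\pi\,
\mathbb E\big[\operatorname{tr}(V_1^\pi\cdots V_n^\pi)\operatorname{tr}(V_{n+1}^\pi\cdots V_{2n}^\pi)\big].
$$

By independence, the pairings in which no pair joins the two halves contribute exactly $|\mathbb ET_N|^2$.

In any other pairing, choose a pair that joins the halves, say the $j$th. By cyclicity of the trace, the expectation has the form $\mathbb E[\operatorname{tr}(XU_j)\operatorname{tr}(YU_j^*)]$, where $X,Y$ are unitaries and $(X,Y)$ is independent of $(A_j,U_j)$.

Condition on $X$, $Y$ and $A_j=A$. Put $D=d^{|A|}$ and $w=\bigotimes_{r\in A}u_{j,r}$. Let $x,y$ be the normalised partial traces of $X,Y$ over the legs outside $A$. Each is an average of diagonal blocks of a unitary, so it has norm at most $1$. By the product of (2) over the legs of $A$, the conditional expectation is

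$$
\mathbb E_w\big[\operatorname{tr}(xw)\operatorname{tr}(yw^*)\big]=D^{-3}\sum_{a,b}x_{ba}y_{ab}=d^{-2|A|}\operatorname{tr}(xy).
$$

Each such pairing therefore contributes at most $\gamma^n\varepsilon_N$ in modulus, and there are at most $(2n-1)!!$ of them. For $n=1$ there is a single pairing and $X=Y=1$, so equality holds. ∎

**Corollary 3.** *Assume (H1)–(H3) and $\Gamma\ne0$.*

1. *All the traces $T_N$ converge in probability to the corresponding $q$-Gaussian moments if and only if $\varepsilon_N\to0$.*
2. *Suppose $N_1<N_2<\cdots$ and $\sum_k\varepsilon_{N_k}<\infty$. Then each $T_{N_k}$ converges almost surely to its $q$-Gaussian moment. For each $\mu$, the empirical spectral measure of $S^\mu$ converges weakly along $(N_k)$ to the law of $G_\mu$, almost surely. This holds for any coupling of the different $N$.*
3. *If $q<1$, then (H4) holds.*

Since (H4) implies $\varepsilon_N\to0$, it guarantees a subsequence as in part 2. This recovers Theorems 2 and 3 of [1].

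*Proof.* (1) Sufficiency follows from Theorems 1 and 2. For necessity, choose $\mu$ with $\Gamma_{\mu\mu}>0$. Then $\operatorname{tr}S^\mu$ is a centred Gaussian variable of variance $\Gamma_{\mu\mu}\varepsilon_N$, so it tends to $0$ in probability only if $\varepsilon_N\to0$.

(2) By Theorem 2, the sum $\sum_k|T_{N_k}-\mathbb ET_{N_k}|^2$ has finite expectation, so its terms tend to $0$ almost surely. Now apply Theorem 1. Since $0\le q\le1$, the even moments of $G_\mu$ are at most those of a Gaussian variable of the same variance. Its law is therefore determined by its moments, and convergence of moments implies weak convergence.

(3) Fix $n$ and $k$, and put $B=A_1\setminus(A_2\cup\dots\cup A_n)$. By (H2), with probability tending to $1$ no leg lies in three of $A_1,\dots,A_{n+k}$. On this event the $k$ sets $A_1\cap A_j$, $n<j\le n+k$, are disjoint subsets of $B$. Hence, by (H3),

$$
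\limsup_{N\to\infty}\mathbb E\,d^{-2|B|}\le\lim_{N\to\infty}\mathbb E\prod_{j=n+1}^{n+k}d^{-2|A_1\cap A_j|}=q^k .
$$

Let $k\to\infty$. ∎

Part 3 fails for $q=1$. Take $\sigma_\emptyset=1$ and all other weights zero. Then (H1)–(H3) hold with $p_0=1$, but the expectation in (H4) equals $1$.

## 4. A model for every $0<q<1$

Śniady's main example [1, Proposition 1] has weights

$$
\sigma_A^2=\theta^{|A|}(1-\theta)^{N-|A|},\qquad \theta=c/\sqrt N,
$$

where $c>0$ and $N>c^2$. Here the events $\{r\in A_j\}$ are independent and have probability $\theta$. So for $\pi\in P_2(2m)$, the $N$ tensor factors of $W_\pi$ are independent and identically distributed.

A given leg lies in three or more of the sets with probability $O(\theta^3)$. With probability $\operatorname{cr}(\pi)\,\theta^2(1-\theta)^{m-2}$ it lies in exactly two, belonging to crossing pairs, and then it carries a commutator. In all other cases it carries $1$. By (3),

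$$
\mathbb E\operatorname{tr}W_\pi=\Big(1-\operatorname{cr}(\pi)(1-d^{-2})\frac{c^2}{N}+O(N^{-3/2})\Big)^N
=q^{\operatorname{cr}(\pi)}+O(N^{-1/2}),
$$

where $q=e^{-(1-d^{-2})c^2}$. As $c$ varies, $q$ takes every value in $(0,1)$. Together with (5), this proves the conclusion of Theorem 1 for these weights, with error $O(N^{-1/2})$. Finally,

$$
\varepsilon_N=\big(1-(1-d^{-2})\theta\big)^N\le e^{-(1-d^{-2})c\sqrt N}
$$

is summable. The proof of Corollary 3(2) therefore gives almost sure convergence along the full sequence.

## References

1. P. Śniady, *Gaussian random matrix models for $q$-deformed Gaussian variables*, Comm. Math. Phys. 216 (2001), 515–537. Numbering refers to arXiv:math/0007158.
2. M. Bożejko and R. Speicher, *An example of a generalized Brownian motion*, Comm. Math. Phys. 137 (1991), 519–531.
3. L. Erdős and D. Schröder, *Phase transition in the density of states of quantum spin glasses*, arXiv:1407.1552.
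4. M. Berkooz, P. Narayan and J. Simón, *Chord diagrams, exact correlators in spin glasses and black hole bulk reconstruction*, arXiv:1806.04380.
5. R. Feng, G. Tian and D. Wei, *Spectrum of SYK model*, Peking Math. J. 2 (2019), 41–70.
6. M. Pluma and R. Speicher, *A dynamical version of the SYK model and the $q$-Brownian motion*, arXiv:1905.12999.
7. W. Liu and H. Shen, *Limit joint distributions of SYK models with partial interactions, mixed $q$-Gaussian models and asymptotic $\varepsilon$-freeness*, arXiv:2602.00789.
8. M. Caspers and E. Chen, *Strongly convergent matrix models for $q$-Gaussian algebras*, arXiv:2607.15100.
9. A. S. Bandeira, D. Kunisky, P. Nizić-Nikolac, L. Pesenti and R. Wang, *Convergence of Kikuchi matrices to $\Gamma$-independent and $q$-Gaussian limits*, arXiv:2610.02008.
10. U. Haagerup and S. Thorbjørnsen, *Random matrices and $K$-theory for exact $C^\ast$-algebras*, Doc. Math. 4 (1999), 341–450.
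11. C.-F. Chen, A. M. Dalzell, M. Berta, F. G. S. L. Brandão and J. A. Tropp, *Sparse random Hamiltonians are quantumly easy*, arXiv:2302.03394.
12. R. Speicher, *A non-commutative central limit theorem*, Math. Z. 209 (1992), 55–66.
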